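\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dm}{\,d\mathfrak{m}}
\newcommand{\Lm}{\mathscr{L}_{\mathfrak{m}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the sharp uncertainty principles on Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang, Krist\'aly and Zhao on the sharp Heisenberg-Pauli-Weyl and Caffarelli-Kohn-Nirenberg inequalities on Finsler Cartan-Hadamard manifolds, including its rigidity part. Both inequalities come from one chain of estimates along geodesic rays. To settle the equality case we do not determine the extremals; it is enough to observe that they have no zeros. Read backwards on a single test function, the same chain gives the rigidity theorem for non-negative Ricci curvature.
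\end{abstract}
\maketitle

\section{Introduction}

Let $p,q\in\mathbb R$ and $n\in\mathbb N$ satisfy one of the conditions
\begin{equation}\label{range}
\text{(I)}\ \ p=2,\ q=0,\ n\ge2;\qquad\qquad
\text{(II)}\ \ 0<q<2<p,\ \ 2<n<\tfrac{2(p-q)}{p-2}.
\end{equation}
Every $u\in C_0^\infty(\mathbb R^n)$ then obeys
\[
\left(\int_{\mathbb R^n}|\nabla u|^2dx\right)\left(\int_{\mathbb R^n}\frac{|u|^{2p-2}}{|x|^{2q-2}}dx\right)\ge\frac{(n-q)^2}{p^2}\left(\int_{\mathbb R^n}\frac{|u|^p}{|x|^q}dx\right)^2 .
\]
This is the Heisenberg-Pauli-Weyl principle in case (I) and a Caffarelli-Kohn-Nirenberg inequality in case (II). The constant is optimal, see \cite{CKN,X}.

Krist\'aly \cite{K} showed that these inequalities persist on Riemannian Cartan-Hadamard manifolds, where a positive extremal exists only in the flat case. Nguyen \cite{N} enlarged the range of parameters and removed the positivity assumption. The Finsler theory is due to Huang, Krist\'aly and Zhao \cite{HKZ}. Later, Kaj\'ant\'o, Krist\'aly, Peter and Zhao \cite{KKPZ} derived the Riemannian inequalities from a generic functional inequality and Laplace comparison, and Li and Xia \cite{LX} used this approach to obtain $L^p$-extensions of \cite{HKZ}. Han and Xu \cite{HX} treated metric measure spaces with the measure contraction property.

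To state the results, let $(M,F)$ be a connected $n$-dimensional Finsler manifold with a smooth positive measure $d\m$. We write $F^*$ for the dual metric, $\rho_x=d_F(x,\cdot)$ for the distance from $x$, and $\mathbf K$, $\mathbf{Ric}$, $\mathbf S$ for the flag, Ricci and $S$-curvatures. The manifold is \emph{Cartan-Hadamard} if it is forward complete and simply connected with $\mathbf K\le0$. The \emph{reversibility} and the \emph{integral of distortion} are
\[
\lambda_F(x)=\max_{y\in S_xM}F(x,-y),\qquad \lambda_F(M)=\sup_{x\in M}\lambda_F(x),\qquad
\Lm(x)=\frac1n\int_{S_xM}e^{-\tau(y)}d\nu_x(y),
\]
see Section \ref{prelim} for the notation. The class $[d\m_{BH}]$ consists of the positive constant multiples of the Busemann-Hausdorff measure. Set
\begin{equation}\label{J}
J^{\max}_{p,q}(x,u):=\frac{\displaystyle\left(\int_M\max\{F^{*2}(\pm du)\}\dm\right)\left(\int_M|u|^{2p-2}\rho_x^{2-2q}\dm\right)}{\displaystyle\left(\int_M|u|^p\rho_x^{-q}\dm\right)^2}.
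\end{equation}
The quotients $J_{p,q}$ and $J^{\min}_{p,q}$ have $F^{*2}(du)$ and $\min\{F^{*2}(\pm du)\}$, respectively, in the first integral.

We call $u\in W^{1,1}_{\rm loc}(M\setminus\{x\})$ \emph{admissible at $x$} if it is not zero a.e.\ and the three integrals in \eqref{J} are finite. This includes all of $C_0^\infty(M)\setminus\{0\}$. An \emph{extremal} is an admissible function giving equality in the inequality under discussion. A large class makes the rigidity statements stronger. It does not weaken the existence statements, since the extremal we exhibit is smooth off $x$ and is a limit of $C^\infty_0(M)$-functions in all three weighted norms.

The main theorem of \cite{HKZ} is the following.

\begin{theorem}\label{main}
Assume \eqref{range}, and let $(M,F,d\m)$ be an $n$-dimensional Cartan-Hadamard manifold with $\mathbf S\le0$.
\begin{itemize}
\item[\rm(i)] For all $x\in M$ and $u\in C_0^\infty(M)\setminus\{0\}$,
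\begin{equation}\label{ineq}
J^{\max}_{p,q}(x,u)\ge\frac{(n-q)^2}{p^2}.
\end{equation}
If $\lambda_F(M)=1$, the constant is sharp for every $x$.
\item[\rm(ii)] Suppose that $\lambda_F(x_0)=\lambda_F(M)$ and $\Lm(x_0)=\inf_M\Lm$ for some $x_0\in M$. Then the following are equivalent:
\begin{itemize}
\item[\rm(a)] \eqref{ineq} has an extremal for $x=x_0$;
\item[\rm(b)] \eqref{ineq} has an extremal for every $x\in M$;
\item[\rm(c)] $\lambda_F(M)=1$, $d\m\in[d\m_{BH}]$, $\mathbf K=0$ and $\mathbf S=\mathbf S_{BH}=0$.
\end{itemize}
\end{itemize}
\end{theorem}

Part (ii) contains both rigidity assertions of \cite[Theorem 1.1]{HKZ}. Their part (ii) is the case $d\m=d\m_{BH}$, where $\Lm$ is constant. Their part (iii) is the case $\lambda_F(M)=1$, where $\lambda_F$ is constant.

The companion results \cite[Theorems 1.2 and 1.3]{HKZ} need little extra work.

\begin{theorem}\label{second}
In the setting of Theorem \ref{main}, let $\lambda:=\lambda_F(M)<\infty$. Then
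\begin{equation}\label{ineq2}
J_{p,q}(x,u)\ge\frac{(n-q)^2}{p^2\lambda^2},\qquad x\in M,\ u\in C_0^\infty(M)\setminus\{0\}.
\end{equation}
If $\Lm(x_0)=\inf_M\Lm$, then statements {\rm(a)--(c)} of Theorem \ref{main} are equivalent with \eqref{ineq2} in place of \eqref{ineq}.
\end{theorem}

\begin{theorem}\label{third}
Assume \eqref{range}, and let $(M,F,d\m)$ be $n$-dimensional and forward complete with $\mathbf{Ric}\ge0$ and $\mathbf S\ge0$. Suppose that $\lambda_F(x_0)=\lambda_F(M)$ and $\Lm(x_0)=\sup_M\Lm$ for some $x_0\in M$. Then the following are equivalent:
\begin{itemize}
\item[\rm(a)] $J^{\min}_{p,q}(x_0,u)\ge(n-q)^2/p^2$ for all $u\in C_0^\infty(M)\setminus\{0\}$;
\item[\rm(b)] the same holds with any $x\in M$ in place of $x_0$;
\item[\rm(c)] $M$ is simply connected, $\lambda_F(M)=1$, $d\m\in[d\m_{BH}]$, $\mathbf K=0$ and $\mathbf S=\mathbf S_{BH}=0$.
\end{itemize}
\end{theorem}

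\begin{remark}\rm
Simple connectedness is absent from (c) in \cite[Theorem 1.3]{HKZ}, but it is needed. The flat cylinder $\mathbb S^1\times\mathbb R^{n-1}$ meets all the other conditions, and by Theorem \ref{third} it violates (a).
\end{remark}

The simplification lies mainly in the equality case. In \cite{HKZ}, an extremal is analyzed on three sets according to the sign of its radial derivative. It is shown to be radial and is computed from an ODE, separately in cases (I) and (II). Two lemmas on dual norms then convert its formula into reversibility. We omit all these steps. Equality in the Cauchy-Schwarz inequality bounds $du$ by a multiple of $|u|$, so $u$ has no zeros. Hence the remaining pointwise estimates are equalities almost everywhere. One of them says that the volume density is flat, and the other, evaluated on the inward radial vector, gives reversibility at the pole. The nonlinear gradient and Laplacian never appear. In Theorem \ref{third}, one test function replaces the family of test functions and the differential inequality used in \cite{HKZ,HX}.

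The other ingredients are known, and we reprove them. Working ray by ray with the polar density follows Nguyen \cite{N}, see also \cite{HX}. Our first estimate is the classical proof of the weighted $L^1$-Hardy inequality; Li and Xu \cite{LXu} also combine an inequality of this type with H\"older's, on projectively flat spaces. Lemma \ref{density} is G\"unther's comparison, whose Finsler form is in Zhao and Shen \cite{ZS}. The comparison of large balls in Lemma \ref{pole} and the rescaling argument for sharpness are taken from \cite{HKZ}.

Section \ref{prelim} describes the volume density and a one-dimensional profile. Section \ref{proofs} contains the proofs of the theorems.

\section{Preliminaries}\label{prelim}

\subsection{Elements from Finsler geometry}
Let $g_y$ be the fundamental tensor, $S_xM=\{y\in T_xM:F(x,y)=1\}$ the indicatrix, and $d\nu_x$ the Riemannian measure induced on it by $g$. If $d\m=\sigma\,dx^1\cdots dx^n$, the distortion is $\tau(y)=\log(\sqrt{\det g_{ij}(x,y)}/\sigma(x))$, and $\mathbf S$ is its derivative along geodesics.

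Let $(M,F)$ be forward complete and fix $x\in M$. For $y\in S_xM$, let $\gamma_y$ be the geodesic with initial velocity $y$, let $T=\dot\gamma_y(r)$, and let $i_y\in(0,\infty]$ be the time at which $\gamma_y$ stops minimizing. We use the following textbook facts, see \cite[Chapters 5, 6, 8, 9]{BCS} and \cite{Sh}.
\begin{itemize}
\item The forward balls $B_x^+(R)=\{\rho_x<R\}$ are relatively compact. The polar map $(r,y)\mapsto\gamma_y(r)$ is a diffeomorphism of $\{0<r<i_y\}$ onto an open set of full measure. There $\rho_x=r$, $d\rho_x=g_T(T,\cdot)$ and $F^*(d\rho_x)=1$.
\item If $i_y=\infty$ for all $y$, then $\exp_x:T_xM\to M$ is a homeomorphism. On a Cartan-Hadamard manifold all $i_y$ are infinite.
\item The angular derivatives of the polar map are Jacobi fields $g_T$-orthogonal to $T$. In a parallel $g_T$-orthonormal frame of $T^\perp$ they form a matrix $A(r)$ with
\[
A''+\mathcal RA=0,\qquad A(0)=0,\qquad A'(0)=I.
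\]
Here $\mathcal R$ is symmetric, $\langle\mathcal R\xi,\xi\rangle=\mathbf K(T,\xi)$ for unit $\xi$, and $\tr\mathcal R=\mathbf{Ric}(T)$.
\end{itemize}
A $g_T$-orthonormal basis has $\m$-volume $e^{-\tau(T)}$. Therefore, with $d\mu_x=e^{-\tau}d\nu_x$,
\begin{equation}\label{polar}
d\m=\theta_x(r,y)\,r^{n-1}dr\,d\mu_x(y),\qquad \theta_x(r,y):=e^{\tau(y)-\tau(T)}\det\frac{A(r)}r .
\end{equation}
The density $\theta_x$ extends continuously to $r=0$ with value $1$. Applied to the Minkowski space $T_xM$, formula \eqref{polar} gives $\Lm(x)=\sigma(x)\operatorname{vol}\{F(x,\cdot)<1\}$. By the definition of the Busemann-Hausdorff measure, this means
\begin{equation}\label{BH}
d\m=\frac{\Lm}{\operatorname{vol}(\mathbb B^n)}\,d\m_{BH}.
\end{equation}

\subsection{Comparison principles}
Put $V=rA'A^{-1}-I$, so that $V(0^+)=0$. This matrix is symmetric, because the Wronskian $A^{\top}A'-(A')^{\top}A$ is constant and hence zero. Differentiation gives
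\begin{equation}\label{ric}
r\,\partial_r\log\theta_x=\tr V-r\,\mathbf S(T),\qquad (rV)'=-V^2-r^2\mathcal R .
\end{equation}
In the next two lemmas, $(M,F,d\m)$ is Cartan-Hadamard with $\mathbf S\le0$.

\begin{lemma}\label{density}
The density $\theta_x$ is non-decreasing in $r$; in particular $\theta_x\ge1$. Moreover, $\theta_x\equiv1$ if and only if $\mathbf K(T,\cdot)=0$ and $\mathbf S(T)=0$ for all $r\ge 0$ and $y\in S_xM$.
\end{lemma}

\begin{proof}
For $Y=A\xi$ with $\xi\neq0$ we have $|Y|\,|Y|''\ge-\langle\mathcal RY,Y\rangle\ge0$. Thus $|Y|$ is convex and vanishes at $0$, so $r|Y|'\ge|Y|$. This says $\langle VY,Y\rangle\ge0$. Hence $V\ge0$, and monotonicity follows from \eqref{ric}. If $\theta_x\equiv1$, the first identity in \eqref{ric} forces $V=0$ and $\mathbf S(T)=0$, and then the second gives $\mathcal R=0$. Conversely, if $\mathcal R=0$ and $\mathbf S(T)=0$, then $A=rI$ and $\tau(T)=\tau(y)$.
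\end{proof}

\begin{lemma}\label{pole}
If $\theta_{x_0}\equiv1$ and $\Lm(x_0)=\inf_M\Lm$, then $d\m\in[d\m_{BH}]$, $\mathbf K=0$ and $\mathbf S=\mathbf S_{BH}=0$.
\end{lemma}

\begin{proof}
For $x\in M$, the ratio
\[
v(R):=\frac{\m(B_x^+(R))}{R^n}=\int_{S_xM}\int_0^1\theta_x(Rt,y)\,t^{n-1}dt\,d\mu_x
\]
is non-decreasing. Since $B_x^+(R)\subset B^+_{x_0}(R+d_F(x_0,x))$, it satisfies
\[
\Lm(x_0)\le\Lm(x)\le v(R)\le\Lm(x_0)\bigl(1+d_F(x_0,x)/R\bigr)^n .
\]
Letting $R\to\infty$ shows that $v\equiv\Lm(x)=\Lm(x_0)$. So $\Lm$ is constant and $\theta_x\equiv1$ for every $x$. Now apply \eqref{BH} and Lemma \ref{density}, noting that a constant factor in the measure does not change $\mathbf S$.
\end{proof}

\subsection{The model profile}
From now on $k:=n-q>0$. Let $f(r)=e^{-r^2/2}$ in case (I) and $f(r)=(1+\frac{p-2}{2-q}r^{2-q})^{-1/(p-2)}$ in case (II). In both cases $f$ decreases to $0$, and
\begin{equation}\label{profile}
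f'=-r^{1-q}f^{p-1},\qquad \frac kp\int_0^\infty f^pr^{k-1}dr=\int_0^\infty (f')^2r^{n-1}dr<\infty .
\end{equation}
The second identity is an integration by parts. The integrals converge at $0$ because $n>q$ and $n>2q-2$. At infinity both integrands decay exponentially in case (I), and like $r^{n-1-2(p-q)/(p-2)}$ in case (II).

Choose non-zero $\chi_j\in C_0^\infty(0,\infty)$ with $0\le\chi_j\uparrow1$, and put $f_j(r)=\int_r^\infty\chi_j|f'|$. Each $f_j$ is smooth, constant near $0$ and zero for large $r$. Moreover $f_j\uparrow f$ and $|f_j'|\uparrow|f'|$.

\section{Uncertainty principles: Cases (I) and (II) in \eqref{range}}\label{proofs}

For a fixed pole $x$ we write $\rho=\rho_x$, $\theta=\theta_x$, $\|\cdot\|$ for the norm of $L^2(\m)$, and
\[
G=\max\{F^*(\pm du)\},\qquad W=|u|^{p-1}\rho^{1-q},\qquad N=\int_M|u|^p\rho^{-q}\dm .
\]
Thus $J^{\max}_{p,q}(x,u)=\|G\|^2\|W\|^2/N^2$. By the definition of $F^*$,
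\begin{equation}\label{dual}
|du(\xi)|\le G\,F(\xi)\qquad\text{for every tangent vector }\xi .
\end{equation}

\subsection{Non-positively curved case (proof of Theorems \ref{main} and \ref{second})}

\begin{proposition}\label{key}
Let $(M,F,d\m)$ be Cartan-Hadamard with $\mathbf S\le0$, and let $u$ be admissible at $x$. Then \eqref{ineq} holds. If $u$ is an extremal, then $G>0$ a.e., $\theta_x\equiv1$ and $\lambda_F(x)=1$.
\end{proposition}

\begin{proof}
On almost every ray, a suitable representative of $u$ is locally absolutely continuous, with $\partial_ru=du(T)$. Since $N<\infty$ and $\theta\ge1$, also $\liminf_{r\to\infty}|u|=0$ on almost every ray. Hence
\begin{equation}\label{ftc}
|u(s,y)|^p\le p\int_s^\infty|u|^{p-1}|\partial_ru|\,dr .
\end{equation}
Multiply by $\frac kp s^{k-1}\theta(s,y)$ and integrate in $s$ and $y$. Tonelli's theorem, \eqref{dual} and the Cauchy-Schwarz inequality give
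\begin{equation}\label{chain}
\boxed{\ \frac kp\,N\ \le\ \int_M h\,|\partial_ru|\,W\dm\ \le\ \int_MGW\dm\ \le\ \|G\|\,\|W\|\ }
\end{equation}
where
\[
h(r,y):=\frac{k}{r^k\theta(r,y)}\int_0^rs^{k-1}\theta(s,y)\,ds .
\]
Here we used Lemma \ref{density}, which shows that $h\le1$, with equality only if $\theta(\cdot,y)=1$ on $[0,r]$. This proves \eqref{ineq}.

Now let $u$ be an extremal. Equality in the last step of \eqref{chain} gives $G=\kappa W$ for a constant $\kappa>0$. Put $w=\min\{|u|,1\}$. Since $p\ge2$, for every $\varepsilon>0$ we have
\[
F^*\bigl(\pm d\log(w+\varepsilon)\bigr)\le\kappa\rho^{1-q}\quad\text{a.e.}
\]
Thus the functions $\log(w+\varepsilon)$ are locally Lipschitz on the connected set $M\setminus\{x\}$, uniformly in $\varepsilon$. Letting $\varepsilon\to0$, we see that $w$ vanishes everywhere on this set or nowhere. As $N>0$, it vanishes nowhere. So $W>0$ and $G>0$ a.e.

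Equality in the middle step of \eqref{chain} now forces $h=1$ and $|\partial_ru|=G$ a.e. The first relation gives $\theta\equiv1$. The second, together with \eqref{dual}, gives
\[
G=|du(-T)|\le G\,F(-T).
\]
So $F(-T)\ge1$ a.e., and by continuity for all $(r,y)$. At $r=0$ this reads $F(x,-y)\ge F(x,y)$, which extends to all $y\in T_xM$ by homogeneity. Replacing $y$ by $-y$ gives $\lambda_F(x)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The inequality is in Proposition \ref{key}. Let $F$ be reversible, so that $F^*(\pm d\rho)=1$, and test with $f_j(\rho/\varepsilon)\in C_0^\infty(M)$. After the substitution $r=\varepsilon t$ in \eqref{polar}, the powers of $\varepsilon$ cancel, and $\theta(\varepsilon t,y)\to1$ uniformly for bounded $t$. Hence
\[
\lim_{\varepsilon\to0}J^{\max}_{p,q}\bigl(x,f_j(\rho/\varepsilon)\bigr)
=\frac{\int_0^\infty(f_j')^2t^{n-1}dt\ \int_0^\infty f_j^{2p-2}t^{n+1-2q}dt}{\bigl(\int_0^\infty f_j^pt^{k-1}dt\bigr)^2}.
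\]
By monotone convergence and \eqref{profile}, the right-hand side tends to $k^2/p^2$ as $j\to\infty$.

(ii) The implication (b)$\Rightarrow$(a) is clear.

(a)$\Rightarrow$(c). Proposition \ref{key} gives $\lambda_F(M)=\lambda_F(x_0)=1$ and $\theta_{x_0}\equiv1$. Lemma \ref{pole} gives the rest.

(c)$\Rightarrow$(b). For any $x$, Lemma \ref{density} gives $\theta_x\equiv1$. Take $u=f(\rho_x)$. Then $G=W=|f'(\rho_x)|$, and \eqref{profile} says that $\frac kpN=\|G\|\|W\|<\infty$. So $u$ is an extremal. By dominated convergence it is the limit of $f_j(\rho_x)\in C_0^\infty(M)$ in the three weighted norms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
For a covector $\eta$ and a vector $\xi$ at $z$ we have $-\eta(\xi)\le F^*(\eta)F(-\xi)\le\lambda_F(z)F^*(\eta)F(\xi)$. Hence
\[
G\le\lambda_F(\cdot)F^*(du)\le\lambda F^*(du).
\]
So $\lambda^2J_{p,q}\ge J^{\max}_{p,q}$, which proves \eqref{ineq2}. An extremal of \eqref{ineq2} at $x_0$ is therefore an extremal of \eqref{ineq} with $G=\lambda F^*(du)$ a.e. Since $G>0$ a.e.\ by Proposition \ref{key}, the continuous function $\lambda_F(\cdot)$ is identically $\lambda$. Thus $\lambda=\lambda_F(x_0)=1$. Each of (a)--(c) therefore implies $\lambda=1$, in which case $J_{p,q}=J^{\max}_{p,q}$ and Theorem \ref{main}(ii) applies.
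\end{proof}

\subsection{Non-negatively curved case (proof of Theorem \ref{third})}
Under (c), the manifold is Cartan-Hadamard and $J_{p,q}^{\min}=J_{p,q}^{\max}$, so (b) follows from Theorem \ref{main}(i). Clearly (b) implies (a). We prove (a)$\Rightarrow$(c).

For any pole $x$, extend $\theta_x$ by zero for $r\ge i_y$. By \eqref{ric},
\begin{equation}\label{bishop}
(r\tr V)'=-\tr V^2-r^2\,\mathbf{Ric}(T)\le0\qquad(0<r<i_y).
\end{equation}
So $\tr V\le0$, and $\theta_x$ is non-increasing in $r$.

Take the pole $x_0$. By mollification, (a) holds for the compactly supported Lipschitz functions $f_j(\rho)$. By monotone convergence it holds for $u=f(\rho)$, whose integrals are finite since $\theta\le1$. For this $u$ we have $\min\{F^*(\pm du)\}=HW$, where $H=\min\{1,F^*(-d\rho)\}$, and \eqref{ftc} is an equality. Therefore
\begin{align*}
\frac kpN&=\int_{S_{x_0}M}\int_0^\infty f^{p-1}|f'|\left(k\int_0^rs^{k-1}\theta(s,y)\,ds\right)dr\,d\mu_{x_0}\\
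&\ge\int_{S_{x_0}M}\int_0^\infty f^{p-1}|f'|\,r^k\theta(r,y)\,dr\,d\mu_{x_0}
=\|W\|^2\ge\|HW\|\,\|W\|\ge\frac kpN,
\end{align*}
the last step being (a). Equality holds throughout, so $\theta=1$ and $H=1$ a.e.

In particular $i_y=\infty$ for almost every $y$. Since limits of minimizing geodesics minimize, this holds for every $y$. Thus $M$ is homeomorphic to $\mathbb R^n$. Next, let $r\to0$ in $F^*(-d\rho)\ge1$. We get $F^*(-\eta)\ge F^*(\eta)$ for the covectors $\eta=g_y(y,\cdot)$, $y\in S_{x_0}M$, and these fill the dual unit sphere. So $F^*(x_0,\cdot)$ is even, and $\lambda_F(M)=\lambda_F(x_0)=1$.

Finally, for any $x\in M$ the ratio $v(R)$ from Lemma \ref{pole} is now non-increasing. For $R>d_F(x,x_0)$, the inclusion $B_x^+(R)\supset B^+_{x_0}(R-d_F(x,x_0))$ gives
\[
\Lm(x_0)\ge\Lm(x)\ge v(R)\ge\Lm(x_0)\bigl(1-d_F(x,x_0)/R\bigr)^n .
\]
Hence $v\equiv\Lm(x)=\Lm(x_0)$. So $d\m\in[d\m_{BH}]$ by \eqref{BH}, and $\theta_x=1$ for $r<i_y$. The first identity in \eqref{ric} gives $\tr V=0$ and $\mathbf S(T)=0$. Then \eqref{bishop} gives $V=0$, and the second identity in \eqref{ric} gives $\mathcal R=0$. Since $x$ is arbitrary, $\mathbf K=0$ and $\mathbf S=\mathbf S_{BH}=0$. \qed

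\end{document}
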